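\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hW}{\widehat W}
\newcommand{\tJ}{\widetilde J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bv}{\mathbf v}
\newcommand{\bD}{\mathbf D}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\title{The Gysin exact sequence over the integers\\ for arbitrary symplectic manifolds\\ with contact type boundary}
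\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $S^1$-equivariant symplectic homology, with integral Novikov coefficients, for every compact symplectic manifold with contact type boundary. We prove the Gysin exact sequence and its compatibility with the tautological sequences, with no condition on $[\om]$ or $c_1$. The main ingredient is an embedding of the manifold as the zero section of a sum of line bundles in which all holomorphic spheres are regular. This gives global Kuranishi charts that are strictly multiplicative under breaking, to which we apply a transversality theorem of Bai and Xu.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper removes the topological hypotheses from the Gysin exact sequence of Bourgeois and Oancea~\cite{BO}. We define $S^1$-equivariant symplectic homology over the integers for all compact symplectic manifolds with contact type boundary. We then prove the Gysin sequence and compare it with the tautological sequences. Most of the work goes into regularizing sphere bubbles, which we do by enlarging the target.

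\medskip\noindent{\sc Background.}
Let $(W^{2n},\om)$ be compact, with contact type boundary $M$. We regard the Liouville field near $M$ as given. Coefficients lie in the Novikov ring $\Lambda_\om$ of sums $\sum n_Ae^A$, with $A\in H_2(W;\Z)$ and $n_A\in\Z$, having finitely many terms below any bound on $\om(A)$. It is graded by $|e^A|=-2c_1(A)$.

Following an outline of Viterbo~\cite{V}, Bourgeois and Oancea constructed the equivariant theory and its Gysin sequence under the assumption that
\begin{equation}\label{eq:asph}
\om \text{ integrates to zero over every map } T^2\to W.
\end{equation}
Their tautological sequences also require $M$ to be of \emph{positive contact type}: the areas of discs bounded by closed Reeb orbits have a positive lower bound. In~\cite{BO2} they recast the construction as a family Floer homology, following Seidel~\cite{Se}. McLean and Ritter~\cite{MR} extended it to convex manifolds satisfying a weak monotonicity condition, and Ahn~\cite{Ahn} gave a version for relative symplectic cohomology.

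In general, multiple covers of spheres of negative Chern number obstruct transversality. In characteristic zero, virtual chains provide a circle action on symplectic cohomology with supports, as part of the work of Abouzaid, Groman and Varolgunes~\cite{AGV}. Over $\Z$, Hamiltonian Floer theory of closed manifolds is due to Bai and Xu~\cite{BX2,BX3} and to Rezchikov~\cite{Re}, and~\cite{BX3} includes a $\Z/p$-equivariant theory in characteristic $p$. To our knowledge, the circle-equivariant theory over $\Z$ has not been constructed in general.

\medskip\noindent{\sc Main results.}
From now on $(W,\om)$ is an arbitrary compact symplectic manifold with contact type boundary. Let $a$ be a free homotopy class of loops in $W$, or the symbol $+$. In \S\ref{sec:equiv} we define graded $\Lambda_\om$-modules $SH^a_*(W)$ and $SH^{a,S^1}_*(W)$. We omit $a$ when it is the trivial class.

\begin{theorem}\label{thm:gysin}
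There is an exact sequence
$$
\dots\to SH^a_k(W)\to SH^{a,S^1}_k(W)\stackrel{D}\to SH^{a,S^1}_{k-2}(W)\to SH^a_{k-1}(W)\to\dots,
$$
and every element of $SH^{a,S^1}_*(W)$ is killed by a power of $D$.
\end{theorem}

Write $H_*=H_*(W,M;\Lambda_\om)$ and $H^{S^1}_*=H_*\otimes H_*(\C P^\infty)$.

\begin{theorem}\label{thm:grid}
There is a commutative diagram, continuing in all directions, whose rows are exact and whose columns are the Gysin sequences:
$$
\begin{CD}
SH^+_{k+1} @>>> H_{k+n} @>>> SH_k @>>> SH^+_k\\
@VVV @VVV @VVV @VVV\\
SH^{+,S^1}_{k+1} @>>> H^{S^1}_{k+n} @>>> SH^{S^1}_k @>>> SH^{+,S^1}_k\\
@VVV @VVV @VVV @VVV\\
SH^{+,S^1}_{k-1} @>>> H^{S^1}_{k+n-2} @>>> SH^{S^1}_{k-2} @>>> SH^{+,S^1}_{k-2}\\
@VVV @VVV @VVV @VVV\\
SH^+_{k} @>>> H_{k+n-1} @>>> SH_{k-1} @>>> SH^+_{k-1}
\end{CD}
$$
\end{theorem}

The action need not separate constant orbits from the others, so we define the positive groups as cones. The next result justifies the notation.

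\begin{theorem}\label{thm:inv}
(i) Up to isomorphism, these groups and diagrams are independent of all auxiliary choices.

(ii) Assume~\eqref{eq:asph}, and for $a=+$ assume that $M$ is of positive contact type. Then the groups are those of~\cite{BO}, with the Gysin sequence in the form given in~\cite{BO2}.

(iii) If no closed Reeb orbit is contractible in $W$, then $SH^+_*(W)$ and $SH^{+,S^1}_*(W)$ vanish.
\end{theorem}

Our counts can be taken to be the classical ones whenever classical transversality holds (Lemma~\ref{lem:classical}). We do not claim that they agree in general with rational virtual counts.

\medskip\noindent{\sc Examples.}
The disc bundle of $\mathcal O(-k)\to\C P^m$ fills a lens space, and a line in it has Chern number $m+1-k$. For $m+2\le k\le 2m-1$ it is neither aspherical nor weakly monotone. The first such case is $\mathcal O(-5)\to\C P^3$.

\medskip\noindent{\sc Algebraic Weinstein conjecture.}
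Viterbo's equivariant criterion for closed Reeb orbits now applies over $\Z$ to every filling.

\begin{corollary}
We have $SH^a_*(W)=0$ if and only if $SH^{a,S^1}_*(W)=0$. If the map $H^{S^1}_{*+n}\to SH^{S^1}_*(W)$ is not an isomorphism, then $M$ carries a closed Reeb orbit contractible in $W$.
\end{corollary}

\begin{proof}
If $SH^a_*=0$, then $D$ is injective and locally nilpotent, so $SH^{a,S^1}_*=0$. The converse follows from exactness. In the last assertion $SH^{+,S^1}_*\ne0$ by Theorem~\ref{thm:grid}, and Theorem~\ref{thm:inv}(iii) applies.
\end{proof}

\noindent{\sc Method.}
We embed the completion of $W$ as the zero section of a polydisc bundle $U$ in a sum $V$ of positive line bundles. A shear of the almost complex structure makes $TU$ positively curved, so that all spheres in $U$ are regular. A trajectory in $U$ is a pair $(u,\xi)$, where $\xi$ is a holomorphic section of $u^*V$, and the original moduli space is cut out by the equation $\xi=0$. One bundle $V$ serves for all energies and all slopes. Each breaking face of the resulting chart is therefore exactly a product of two other charts.

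This imitates Kontsevich's description of curves in a hypersurface~\cite{Ko}. Shearing by holomorphic sections of a positive bundle also underlies the global charts of Abouzaid, McLean and Smith~\cite{AMS}, where the bundle lives on a framed domain and depends on the degree. Besides classical Floer theory, we use Donaldson's peak sections~\cite{Do}, the gluing estimates and outer collars of Fukaya, Oh, Ohta and Ono~\cite{FOOO1,FOOO2}, and the finite dimensional transversality theorem of Bai and Xu~\cite{BX1}, which realizes ideas of Fukaya--Ono and Parker. The families over simplices follow Pardon~\cite{Pa}, and the map from Morse homology is of Piunikhin--Salamon--Schwarz type~\cite{PSS}.

\medskip\noindent{\sc Structure of the paper.}
In \S\ref{sec:thick} we construct $U$. In \S\ref{sec:param} we show that parametrized trajectories in $U$ form normally complex orbifolds. In \S\ref{sec:equiv} we define the groups and prove Theorems~\ref{thm:gysin} and~\ref{thm:grid}. Theorem~\ref{thm:inv} is proved in \S\ref{sec:inv}.

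\section{Positive thickenings}\label{sec:thick}

Let $\hW=W\cup M\times[1,\infty)$ be the completion, so that $\om=d(r\alpha)$ near $M$ and on the cone. We define $X_H$ by $\om(X_H,\cdot)=dH$. An $\om$-compatible $J$ is {\bf of contact type} where $dr\circ J=-r\alpha$. We form linear combinations of compatible structures in the Cayley coordinate $(J+J_*)^{-1}(J-J_*)$, where $J_*$ is fixed and of contact type near $M$ and on the cone. Compatibility and contact type are then convex conditions.

\subsection{Regularity of spheres}

Let $V=\bigoplus_\nu L_\nu$ be a finite sum of Hermitian line bundles with connections over $\hW$. We assume that $L_\nu$ has curvature $-2\pi i k_\nu(\om+\eta_\nu)$, where $k_\nu>0$ and $\eta_\nu$ is supported in the interior of $W$. Let $U\subset V$ be the bundle of open unit polydiscs.

A {\bf structure} on $V$ is a smooth family $J=(J_\xi)_{\xi\in\overline U}$ of compatible complex structures on the tangent spaces of $\hW$ at the foot points. We require it to be independent of $\xi$ and of contact type near $M$. We write $J_0$ for its restriction to the zero section. The horizontal splitting gives an almost complex structure $\tJ=J_\xi\oplus i$ on $\overline U$.

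Choose a Hermitian metric and a unitary connection $\nabla$ on $T\overline U$, with curvature $R$ and torsion $\mathrm{Tor}$. In a holomorphic coordinate $s+i\theta$, the linearized operator at a $\tJ$-holomorphic map $v$ is
$$
D_v\zeta=\nabla_s\zeta+\tJ\nabla_\theta\zeta+Q(\p_sv)\zeta,\qquad
Q(w)\zeta=\mathrm{Tor}(\zeta,w)+\tJ\,\mathrm{Tor}(\zeta,\tJ w).
$$
We join it to its complex linear part by the path
$$
D^\tau_v=\tfrac{1+\tau}2D_v+\tfrac{1-\tau}2\tJ^{-1}D_v\tJ,\qquad \tau\in[0,1].
$$
We also put $\Theta(w)=\tJ R(w,\tJ w)$.

\begin{definition}
A structure is {\bf positive} if the metric and connection can be chosen so that, at every point of $\overline U|_W$,
\begin{equation}\label{eq:pos}
\langle\Theta(w)\sigma,\sigma\rangle>|Q(w)^*\sigma|^2\qquad\text{for all } w\ne0,\ \sigma\neq0.
\end{equation}
\end{definition}

This condition is $C^1$-open: transport the metric and connection to a nearby structure by an isomorphism close to the identity.

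\begin{lemma}\label{lem:spheres}
Let $J$ be positive and let $v$ be a nonconstant $\tJ$-holomorphic sphere. For every $\tau$, the operator $D^\tau_v$ is onto, even when restricted to the sections vanishing at two given points.
\end{lemma}

\begin{proof}
The projection $u$ of $v$ is nonconstant, and it is holomorphic for a domain dependent compatible structure. If $r_0>1$ is a regular value of $r\circ u$ close to $1$, then Stokes' theorem and the contact type condition show that the part of $u$ in $\{r\ge r_0\}$ has nonpositive area. Thus $v$ lies over $W$.

The left side of~\eqref{eq:pos} is unchanged by $\sigma\mapsto\tJ\sigma$. By the triangle inequality, \eqref{eq:pos} therefore holds for the zeroth order term $Q^\tau$ of $D^\tau_v$. Identify the complement of the two points with $\R\times S^1$. An element of the cokernel has at most simple poles, so it is a bounded solution $\sigma$ of $(\nabla_s-\tJ\nabla_\theta)\sigma=Q^\tau(\p_sv)^*\sigma$. For a cutoff function $\chi(s)$, integration by parts gives
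$$
\|(\nabla_s-\tJ\nabla_\theta)(\chi\sigma)\|^2=\|\nabla(\chi\sigma)\|^2+\int\chi^2\langle\Theta(\p_sv)\sigma,\sigma\rangle .
$$
Letting $\chi\to1$ with $\|\chi'\|_{L^2}\to0$, we obtain $\int\langle\Theta\sigma,\sigma\rangle\le\int|(Q^\tau)^*\sigma|^2$. Hence $\sigma$ vanishes on the dense set where $dv\ne0$.
\end{proof}

We shall use weights twice. Multiply the metric by $e^{-\phi}$ and subtract the $(1,0)$-part of $d\phi$ from $\nabla$. This leaves $Q$ unchanged, and it adds to $\Theta(w)$ the Levi form $-\frac12d(d\phi\circ\tJ)(w,\tJ w)$.

\begin{lemma}\label{lem:zero}
Let $J$ be defined near the zero section. Suppose that $TU|_W$ has a metric and connection satisfying~\eqref{eq:pos} for $w$ tangent to $W$. Then $(J_{\eps\xi})$ is positive for all small $\eps>0$.
\end{lemma}

\begin{proof}
Extend the metric and connection, and use the weight $\phi=C|\xi|^2$. Along $W$, its Levi form is a positive multiple of $C|w^{\rm vert}|^2$. By compactness, for large $C$ the inequality holds along $W$ for all $w$. It then holds near $W$, and $\xi\mapsto\eps\xi$ maps $\overline U|_W$ into this neighbourhood.
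\end{proof}

\subsection{Construction of a thickening}

A {\bf small Morse function} is a Morse function $f$ on $W$, increasing and affine in $r$ near $M$, whose only $1$-periodic orbits are its critical points, these being nondegenerate orbits. Let $\cF$ be a nonempty finite set of such functions. Let $\mathcal O$ be an open subset of the bundle of compatible complex structures over $W$. A form $\eta$ supported in the interior of $W$ is {\bf small} for $(\cF,\mathcal O)$ if $|\eta|\le\frac12$ in the metric of each element of $\mathcal O$, and
\begin{equation}\label{eq:small}
\int_{S^1}\big|\eta\big(J(\dot\gamma-X_H),\dot\gamma\big)\big|\le\frac12\int_{S^1}|\dot\gamma-X_H|_J^2 .
\end{equation}
Here $\gamma$ is any loop in $\hW$, $J$ is any compatible structure along $\gamma$ that lies in $\mathcal O$ over $W$, and $H$ is any Hamiltonian that agrees on $W$ with some $f\in\cF$ up to a constant. The forms $\eta$ are needed only when $[\om]$ is irrational.

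\begin{definition}
A {\bf thickening} is a triple $(V,\cJ,\cF)$, where $\cJ$ is a nonempty convex $C^1$-open set of positive structures over $W$. We require their values to lie in a set $\mathcal O$ for which all the $\eta_\nu$ are small.
\end{definition}

\begin{proposition}\label{prop:exists}
Let $J_0$ be compatible and of contact type near $M$. For every $\cF$ there is a thickening containing a structure that restricts to $J_0$.
\end{proposition}

\begin{proof}
\emph{The line bundle.} Choose closed forms representing a basis of $H^2(W,M;\R)$, supported in a compact set $Z$ that misses $M$ and the critical points of all $f\in\cF$. Since $\om$ is exact near $M$, there are arbitrarily small $\eta$ in their span with $[\om+\eta]$ rational.

The flow of $X_f$ preserves the interior of $W$ and has no $1$-periodic orbit through $Z$. By Gronwall's inequality there is $\delta>0$ such that $e=\|\dot\gamma-X_H\|_{L^2}\ge\delta$ whenever $\gamma$ meets $Z$. For a bounded neighbourhood $\mathcal O$ of $J_0$, the left side of~\eqref{eq:small} is thus at most $C\|\eta\|(e^2+e)\le C'\|\eta\|e^2$. So $\eta$ is small once $\|\eta\|$ is. For $k$ sufficiently divisible, let $L$ have curvature $-2\pi ik(\om+\eta)$.

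\emph{Peak sections.} Choose $J'$ compatible with $\om+\eta$, with $J'-J_0=O(\|\eta\|)$. For large $k$ and $y\in W$, Donaldson~\cite[\S2]{Do} constructs a section $s_y$ of $L$ such that $|s_y|\ge c$ within distance $k^{-1/2}$ of $y$, and
$$
|s_y|+k^{-1/2}|\nabla s_y|+|\bar\p_{J'}s_y|\le Ce^{-ck\,\mathrm{dist}(y,\cdot)^2}.
$$
The construction is local, and the constants are uniform in $k$, $y$ and small $\eta$. Let $y$ run over a maximal $k^{-1/2}$-separated subset of $W$. On $W$ we obtain
\begin{equation}\label{eq:peak}
c\le\sum_y|s_y|^2\le C,\qquad \sum_y|\bar\p_{J_0}s_y|^2\le C(1+k\|\eta\|^2).
\end{equation}

\emph{The shear.} The tangent space at $J_0$ to the compatible structures consists of the symmetric antilinear endomorphisms. Choose finitely many fields $S_\mu$ of these which span at each point. For $w\ne0$, the vectors $S_\mu w$ span $TW$. For a constant $K>0$, put
$$
V=\bigoplus_{y,\mu}L,\qquad \Psi(\xi)=\sqrt K\sum_{y,\mu}\xi_{y\mu}\,\bar s_y\,S_\mu,\qquad \psi(w)\xi=\Psi(\xi)J_0w,
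$$
where complex scalars act through $J_0$. Thus $\psi$ is a $(0,1)$-form with values in $\mathrm{Hom}_\C(V,TW)$. Let $J_\xi$ have derivative $\Psi$ at $\xi=0$. For a curve $u$ in the zero section, the linearized operator on $u^*(TW\oplus V)$ is
$$
(\zeta,\xi)\longmapsto\big(D_u\zeta+\psi(\p_su)\xi,\ \nabla_s\xi+i\nabla_\theta\xi\big).
$$

Fix a unitary connection on $TW$, and add $\frac12(\psi-\psi^*)$ to the direct sum connection. The $(0,1)$-part of this term is $\psi$. Therefore $Q$ is just the corresponding tensor of $TW$, which is independent of $K$ and $k$. For a unit vector $w\in TW$ we have
$$
\Theta(w)=\begin{pmatrix}\Theta_{TW}(w)+\frac12\psi(w)\psi(w)^*& B\\ B^*&\Theta_V(w)-\frac12\psi(w)^*\psi(w)\end{pmatrix},
$$
where $B=\frac i2\,d^\nabla\psi(w,J_0w)$. Since $\psi$ has type $(0,1)$, the only derivatives of $\bar s_y$ that occur in $B$ are the conjugates of $\bar\p_{J_0}s_y$. By~\eqref{eq:peak}, $\|B\|^2\le CK(1+k\|\eta\|^2)$. The diagonal blocks are at least $cK-C$ and $\pi k-CK$. Choose $K$ large, then $\eta$ small, then $k$ large. Inequality~\eqref{eq:pos} then holds for all $w\in TW\setminus0$.

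\emph{The boundary.} Let $J_0$ be of contact type for $r\ge1-3\delta$. Cut off $\Psi$ inside $\{1-2\delta\le r\le1-\delta\}$. Use the weight $C\chi(r)$, where $\chi$ is convex, vanishes for $r\le1-3\delta$, and has $\chi'>0$ for $r\ge1-2\delta$. Its Levi form on $W$ is nonnegative, and it is positive where $\Psi$ was changed. So a large $C$ restores the inequality.

By Lemma~\ref{lem:zero}, $(J_{\eps\xi})$ is positive for small $\eps$, with values in $\mathcal O$. Take for $\cJ$ a small ball around it.
\end{proof}

\section{Parametrized Floer trajectories}\label{sec:param}

Fix a thickening. Fix also a Morse--Smale gradient field $Y$ on $\hW$, linear near its zeros, with $dr(Y)>0$ on the cone.

\subsection{The thickened Floer equation}

On $P=S^{2N+1}\times\Delta^d$ consider the flow that multiplies the coordinates $z_j$ by $e^{-js}$ and the barycentric coordinates $t_l$ by $e^{ls}$, and then renormalizes. It commutes with the circle action on the sphere. Its fixed points form {\bf critical circles}, indexed by $0\le j\le N$ and $0\le l\le d$. The vertex $l=0$ will carry Morse theory, and the other vertices Floer theory. Fix a nondecreasing function $\kappa$ that vanishes on $[0,\frac12]$ and equals $1$ near $1$.

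We consider smooth families, indexed by the points $p\in P$ with $t_0\le\frac23$, of Hamiltonians $H$ on $\hW$, structures $J$, and functions $h_\nu:\overline U\to\C$. They are subject to the following conditions.
\begin{itemize}
\item[(D1)] Over $W$ we have $J\in\cJ$, and on the zero section $h_\nu=k_\nu H$. For large $r$, the structure $J$ is independent of $\xi$ and of contact type, and $H$ equals $\beta(t)r$ plus a function on $P/S^1$. Here
$$\beta(t)=\sum_{l\ge1}(\beta_l-\beta_{l-1})\,\kappa(t_l+\dots+t_d),$$
where $0=\beta_0<\beta_1\le\dots\le\beta_d$ and no $\beta_l$ is the period of a Reeb orbit.
\item[(D2)] Near $t_0=\frac23$ we have $H=0$ and $h_\nu=0$, and $J$ is invariant under the flow and the circle. Near a critical circle, the family depends only on $\arg z_j$.
\item[(D3)] On a critical circle, $H$ agrees over $W$ with some $f\in\cF$ up to a constant, and its $1$-periodic orbits are nondegenerate. Along each orbit, $h_\nu=k_\nu H$ for all $\xi$, and $\nabla_\theta-2\pi ik_\nu H$ is invertible on sections of $L_\nu$.
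\end{itemize}

Given a flow line $p(s)$, the {\bf thickened Floer equation} for a map $v=(u,\xi):\R\times S^1\to U$ is
\begin{align}
\p_su+J_\xi(\p_\theta u-X_H)&=0,\label{eq:floer1}\\
\nabla_s\xi_\nu+i\nabla_\theta\xi_\nu+2\pi h_\nu(v)\,\xi_\nu&=0,\label{eq:floer2}
\end{align}
with the coefficients taken at $e^{-2\pi i\theta}p(s)$. We identify pairs $(p,v)$ that differ by a translation of $\R\times S^1$.

A {\bf generator} is a triple $x=(j,l,\gamma)$. If $l\ge1$, then $\gamma$ is an orbit parametrized by the critical circle $(j,l)$, and $|\gamma|$ is its usual degree~\cite{BO}. If $l=0$, then $\gamma$ is a zero of $Y$, and $|\gamma|=\dim W^u(\gamma)-n$. We put $|x|=2j+|\gamma|$. A {\bf smooth trajectory} from $x$ to $x'=(j',l',\gamma')$ is one of the following.
\begin{itemize}
\item For $l\ge1$: a flow line between the two circles, with a solution $v$ that converges to $(\gamma,0)$ and $(\gamma',0)$.
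\item For $l=0<l'$: the same, except at $-\infty$. We normalize by $t_0(0)=\frac23$ and keep the coefficients constant for $s\le0$, so that $v$ is holomorphic there. We require $v$ to extend over $s=-\infty$, which becomes a marked point. Its image under $u$ must be the endpoint of a half flow line $(-\infty,0]\to\hW$ of $Y$ issuing from $\gamma$.
\item For $l=l'=0$: a line of the product flow on $\C P^N\times\hW$.
\end{itemize}
A {\bf datum} is a family satisfying (D1)--(D3) and two further conditions.
\begin{itemize}
\item[(D4)] Every smooth trajectory with $l'\ge1$ satisfies, for all $\nu$,
$$E_\nu(u):=\int u^*(\om+\eta_\nu)+d(H\,d\theta)\ge0.$$
\item[(D5)] Every smooth trajectory is regular, its flow line being allowed to vary within the smallest face of $\Delta^d$ that contains it.
\end{itemize}
Data will be constructed in Lemma~\ref{lem:cone}.

A {\bf stable trajectory} is a broken trajectory with trees of $\tJ$-holomorphic spheres attached. The marked point may lie on a tree attached at $s=-\infty$. Each trivial cylinder must carry a tree, and each constant sphere at least three special points. We call the cylinders and planes {\bf roots}. Automorphisms act trivially on them.

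As in~\cite{BO}, homotopies from the orbits to reference loops assign a class $A\in H_2(W;\Z)$ to each trajectory. Let $\cT=\cT^A(x,x')$ be the space of stable trajectories in class $A$. There is such a space over each face of $\Delta^d$. For $\bv\in\cT$, let $\cE_\bv$ be the complex vector space of solutions of~\eqref{eq:floer2}, viewed as a linear equation with coefficients fixed by $\bv$. The solutions are required to be holomorphic on spheres, continuous at nodes, and to decay at orbits. We use the norm $\|\xi\|=\max_\nu\sup|\xi_\nu|$, and we put $\fs(\bv)=\xi\in\cE_\bv$. Then $\fs^{-1}(0)$ is the usual compactified moduli space of $(H,J_0)$ in $\hW$.

\begin{lemma}\label{lem:basic}
Every stable trajectory is regular, and the operator defining $\cE_\bv$ is onto. The set $\{\|\fs\|\le\frac12\}\subset\cT$ is compact, and the number of breakings is bounded on $\cT$. For each $c$, only finitely many $\cT^A(x,x')$ with $\om(A)\le c$ are nonempty.
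\end{lemma}

\begin{proof}
The roots are regular by (D5). This includes a plane whose marked point has moved onto a tree, because every point of $\hW$ lies in some unstable manifold. By Lemma~\ref{lem:spheres} we can then solve the linearized equation sphere by sphere, moving away from the roots. If a nonconstant sphere lies on the path from the root to the marked point, the second point in that lemma lets us satisfy the constraint. Otherwise the root satisfies the constraint itself, and (D5) applies.

On a cylinder, \eqref{eq:floer2} has the same index as an operator $\p_s+i\p_\theta+2\pi b(s)$ with $b(+\infty)-b(-\infty)=k_\nu E_\nu(u)\ge0$. Its complex index is the number of integers between these limits. On a plane the index is $1+\lfloor k_\nu E_\nu(u)\rfloor$. In genus zero, a complex linear Cauchy--Riemann operator of rank one and nonnegative index is onto. On spheres $L_\nu$ has nonnegative degree, since $|\eta_\nu|\le\frac12$, so we can again solve outwards from the roots.

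The maximum principle confines $u$ to a compact set. We also have
\begin{equation}\label{eq:energy}
\int|\p_su|^2=\int \big(u^*\om+d(H\,d\theta)\big)-\int\p_sH .
\end{equation}
Here $\p_sH$ is bounded below, and it vanishes outside a set of times of bounded measure. Thus $\om(A)$ bounds the energy of $u$. Since $\xi$ is bounded, integration by parts in~\eqref{eq:floer2} bounds the energy of $v$ on each unit strip. On compact sets $\tJ$ is tamed by $\om$ plus a small multiple of the coupling form of $V$, so Gromov compactness applies on such strips. Finally, the fibres contain no spheres, and by (D3) a bounded solution over a trivial cylinder has $\xi=0$. So every bubble, and every nontrivial cylinder over a critical circle, uses a definite amount of the energy of $u$. The usual compactness argument now gives the remaining assertions.
\end{proof}

\subsection{Smooth structure}

Add marked points to stabilize the domain of a stable trajectory $\bv$. Its {\bf gluing parameters} are a length $T\in(T_0,\infty]$ for each breaking, and a number $e^{-T+i\vartheta}$ for each node. If its flow line lies in a face $t_l=0$ that omits an intermediate vertex, we treat the normal coordinate $t_l=e^{-T}$ as a further gluing parameter. Let $\rho$ denote coordinates on the stratum of $\bv$.

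A continuous function of $\rho$ and the gluing parameters is {\bf admissible} if it is smooth on strata with bounded derivatives, and if each derivative involving some $T$ or its $\vartheta$ is $O(e^{-\delta T})$, with $\delta>0$. We use the gluing theorem in the following form.

\medskip\noindent
\emph{Near a regular $\bv$, marked stable trajectories are parametrized by $\rho$ and the gluing parameters, homeomorphically, and diffeomorphically on each stratum. The moduli of the components and of the flow lines are admissible functions. So is the restriction of the map to any compact set away from the nodes and ends.}
\medskip

See~\cite[Appendix C]{Pa} for the gluing of Floer trajectories coupled to flow lines and spheres, and~\cite{FOOO1,FOOO2} for admissibility. Our vector field on $U$ need not be Hamiltonian. The analysis uses this property only to make the asymptotic operators self-adjoint. Ours are direct sums of the usual ones with the invertible self-adjoint operators $i\nabla_\theta+2\pi k_\nu H$.

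We recall why the derivative estimate is insensitive to the form of the equation. Gluing takes place in Sobolev spaces with weight $e^{\delta\,\mathrm{dist}}$ on each neck, where the distance is measured from the ends of the neck, and with an extra constant for each node. For every small $\delta$, the linearization together with $d\rho$ has an inverse bounded independently of the lengths. Vary $T$ and $\vartheta$ by varying the complex structure on a unit segment in the middle of the neck. Repeated differentiation of the equation, with weight $2\delta$, bounds all derivatives of the solution with respect to the parameters. On the middle segment, the solution and these derivatives therefore agree with those of a constant map or a trivial cylinder up to $O(e^{-\delta T})$. By induction, a derivative involving $T$ or $\vartheta$ solves a linear equation whose source has norm $O(e^{-\delta T/2})$ for the weight $\delta$. This gives the estimate.

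\begin{proposition}\label{prop:smooth}
The space $\cT$ is a smooth effective orbifold with corners, and $\cE$ is a smooth complex vector bundle over it. The boundary faces of $(\cT,\cE,\fs)$ are the products given by breaking, and the charts over the faces that omit one intermediate vertex. Over the face spanned by $l,l+1,\dots,l'$ we have
$$
\dim\cT-\mathrm{rk}_\R\,\cE=|x|-|x'e^A|+l'-l-1 .
$$
\end{proposition}

\begin{proof}
Choose the extra marked points invariantly under the automorphism group $\Gamma$. Remove their freedom by transverse codimension two constraints in $P\times U$. The resulting slice, modulo $\Gamma$, is a neighbourhood of $\bv$.

Following~\cite{FOOO1}, use the coordinates $\rho$, $1/\log T$ at the boundary, and $e^{i\vartheta}/\log T$ at the nodes. An admissible function is smooth in these coordinates, and it is constant to infinite order in each gluing coordinate at zero. A change of marked points, constraints or neck coordinates replaces $\rho$ by admissible functions, and it adds admissible functions to $T$ and $\vartheta$. For admissible $b$, the difference $1/\log(T+b)-1/\log T$ vanishes to infinite order at $T=\infty$. Hence the transition maps and the action of $\Gamma$ are smooth. The action is effective because trajectories without spheres are dense.

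The same argument applies to the system with a second copy of the linear equation~\eqref{eq:floer2}, which is regular by Lemma~\ref{lem:basic}. This makes $\cE$ smooth, with linear trivializations given by evaluation at finitely many points. The description of the faces holds by definition. The dimension formula follows from additivity of the index.
\end{proof}

We attach {\bf outer collars} by letting each boundary coordinate range down to $-1$. The transition maps are infinitely tangent to products at the boundary, so their product extensions are smooth. We pull back $\cE$, $\fs$ and the norm by the retraction, and we keep the notation $\cT$.

On the locus without spheres, deleting off-diagonal zeroth order terms deforms the linearization into the sum of a classical parametrized Floer operator and a complex operator on $V$. The classical coherent orientations therefore orient $T\cT-\cE$ there, with the classical boundary signs. These orientations extend over the nodal locus, which has codimension two.

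\subsection{Normal complex structure}\label{sec:normal}

The {\bf moving part} of a representation of a finite group is the sum of its nontrivial isotypic components. A {\bf normal system} on an orbifold is a family of representations of the isotropy groups that is locally identified with the moving parts of the fibres of an equivariant vector bundle. For each subgroup $G$ of a chart group, the transition maps must be continuous on the $G$-moving parts over the $G$-fixed locus. Being locally trivial, normal systems are homotopy invariant, in the relative sense too, by the usual proof for vector bundles.

A {\bf normal complex structure} is an invariant complex structure on the normal system of the tangent bundle, smooth along each fixed locus~\cite{BX1}. We obtain one from the path $D^\tau$.

Let $\Sigma$ be the union of the spheres of $\bv$. Consider pairs $(\mu,\zeta)$, where $\mu$ is an infinitesimal variation of the complex structure of $\Sigma$, and $\zeta$ is a continuous section of $v^*TU$ over $\Sigma$ that vanishes where $\Sigma$ meets the roots. We require them to solve the linearized Cauchy--Riemann equation, with $D_v$ replaced by $D^\tau_v$. For a vector field $X$ on $\Sigma$, the expression $D_v(dv\,X)$ is complex linear in $X$, so it equals $D^\tau_v(dv\,X)$. We may therefore divide by the vector fields that vanish at the special points. To the quotient we add, for each node, the Hermitian line whose unit circle is the circle of gluing angles. Let $\cN^\tau_\bv$ be the moving part of the result. It is a complex vector space for $\tau=0$, and it is the moving part of $T_\bv\cT$ for $\tau=1$.

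\begin{lemma}\label{lem:normal}
The spaces $\cN^\tau_\bv$ form a normal system $\cN$ over $\cT\times[0,1]$, compatible with the product decompositions of the faces. At $\tau=1$ it is the system of the tangent bundle. At $\tau=0$ its complex structure is continuous.
\end{lemma}

\begin{proof}
Work in a chart at $\bv$. Take enough marked points $y_b$ on the spheres for an element of $\ker D^\tau_v$ to be determined by its values there. Let $G\subset\Gamma$ fix a nearby trajectory. We record a $G$-moving deformation of this marked trajectory by three sets of coordinates. These are the variations of the holomorphic moduli of the marked spheres of $\bv$, the values $\zeta(y_b)$, and, for each node of $\bv$, the value of
$$
\varpi^\tau=\frac{e^{i\vartheta}}{\log T}\Big(-\frac{dT}{(T\log T)^\tau}+i\,d\vartheta\Big).
$$
If the node is not smoothed, we use the component in its Hermitian line instead. Note that $\varpi^1=d(e^{i\vartheta}/\log T)$, while $\varpi^0$ is a multiple of the holomorphic form $d(-T+i\vartheta)$.

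We claim that the recorded subspaces vary continuously over the $G$-fixed locus times $[0,1]$. A $G$-moving deformation vanishes on the largest subcurve connected to the roots on which $G$ acts trivially. The group $G$ rotates the gluing parameters of the nodes bounding this subcurve, so these nodes persist on the fixed locus. The linear problem thus lives on a family of closed trees of spheres. On these, $D^\tau$ is onto by Lemma~\ref{lem:spheres}.

Linear gluing gives uniformly bounded right inverses. It also gives continuity, away from the necks, of the kernels and of lifts of the variations of moduli. Represent $\p_T$ and $\p_\vartheta$ by variations $\mu$ supported in the middle of the neck, where $dv$ is exponentially small. They then have lifts with $\zeta(y_b)=O(e^{-\delta T})$. The frame dual to $\varpi^\tau$ has coefficients of polynomial growth in $T$, so its lifts converge to a frame of the Hermitian line as $T\to\infty$. This proves the claim.

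Moving the extra marked points gives a continuous subsystem, and $\cN$ is the quotient. Equivariant projection onto the fibre at $\bv$ trivializes it locally. Adding marked points or changing neck coordinates multiplies $e^{-T+i\vartheta}$ by a nonvanishing function of the domain moduli. On the frames just described, this multiplies $\varpi^\tau$ by a phase, up to an error that tends to zero as $T\to\infty$. Hence the topology is independent of the chart. At $\tau=0$ all our coordinates are complex linear. At $\tau=1$ they are differentials of smooth maps. The remaining assertions follow.
\end{proof}

A {\bf trivialization} is an isomorphism $\Phi:\cN^0\times[0,1]\to\cN$, equal to the identity at $\tau=0$, for which the complex structure induced at $\tau=1$ is smooth. It gives $\cT$ a normal complex structure.

A trivialization given near the boundary extends over $\cT$. Indeed, homotopy invariance gives a continuous extension. In a small linear chart, the induced complex structure is close to the constant one given by its value at the centre. Patch these constant structures by a partition of unity to obtain an endomorphism $I$, and replace it by $I(-I^2)^{-1/2}$. The result is smooth and close to the original structure, so it is induced by a small change of $\Phi$.

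\section{\boldmath$S^1$-equivariant symplectic homology}\label{sec:equiv}

\subsection{The chain complexes}

The following is~\cite[Theorem 1.1]{BX1}; for the approximation in its relative form see also~\cite[\S2]{BX2}. The auxiliary straightenings used there are regarded as part of the choice of a section.

\begin{theorem}[Bai--Xu]\label{thm:BX}
For complex vector bundles $\cE$ over effective orbifolds $\mathcal U$ with a normal complex structure, there is a class of smooth sections, called \emph{FOP transverse}, with the following properties.
\begin{enumerate}
\item[(a)] It is preserved by restriction to open sets. On a manifold it is the class of transverse sections.
\item[(b)] A continuous section that is FOP transverse near a closed set can be $C^0$-approximated by FOP transverse sections that agree with it near that set.
\item[(c)] Products of FOP transverse sections are FOP transverse.
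\item[(d)] Let $\cE'\to\mathcal U$ be a complex bundle, and give its total space the normal complex structure induced by a connection. Then the sum of the tautological section and the pullback of an FOP transverse section is FOP transverse.
\item[(e)] The zeros with trivial isotropy form a manifold of dimension $m=\dim\mathcal U-\mathrm{rk}_\R\,\cE$. Its closure is obtained by adding strata of dimension at most $m-2$.
\end{enumerate}
\end{theorem}

A {\bf perturbation} of a datum assigns to each $\cT$ a trivialization $\Phi$ and an FOP transverse section $\fs'$ with $\|\fs'-\fs\|<\frac12$. On a collar of uniform width of each boundary face, both must be pulled back from that face. On a breaking face they must be the products of the choices on the two factors.

\begin{proposition}\label{prop:pert}
A perturbation given over a union of faces of $\Delta^d$ extends over $\Delta^d$.
\end{proposition}

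\begin{proof}
Use induction on the dimension of the face, and then on the maximal number of breakings in $\cT$. The earlier choices agree near the corners of $\cT$. They therefore define $\Phi$ and $\fs'$ near its boundary, and $\fs'$ is FOP transverse there by (c). The bound $\frac12$ holds there because the norm on a product is the maximum of the two norms.

Extend $\Phi$ as in \S\ref{sec:normal}. Interpolate linearly between $\fs'$ and $\fs$ along the collar, which preserves the bound. Then apply (b) successively on a compact exhaustion, with errors small enough to retain the strict bound.
\end{proof}

The zeros of $\fs'$ lie in the compact set $\{\|\fs\|\le\frac12\}$. By (e), those with trivial isotropy form an empty set when $m<0$, a finite set when $m=0$, and a compact oriented $1$-manifold with boundary when $m=1$. For a face with vertices $l_0<\dots<l_q$, define
$$
\varphi_{l_0\dots l_q}(x)=\sum_{x',A}n^A(x,x')\,x'e^A .
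$$
Here $x$ lies over $l_0$, $x'$ lies over $l_q$, and $n^A(x,x')\in\Z$ is the signed count of these zeros for $m=0$. The sum has coefficients in $\Lambda_\om$ by Lemma~\ref{lem:basic}. Counting the boundary points for $m=1$ gives
\begin{equation}\label{eq:nerve}
\sum_{b=0}^q\pm\,\varphi_{l_b\dots l_q}\,\varphi_{l_0\dots l_b}+\sum_{b=1}^{q-1}\pm\,\varphi_{l_0\dots\widehat{l_b}\dots l_q}=0,
\end{equation}
with the signs of classical Floer theory over a simplex~\cite{Pa}. Thus $\varphi_l$ is a differential, $\varphi_{ll'}$ is a chain map, and the higher operators are homotopies.

\begin{lemma}\label{lem:classical}
Every datum has a perturbation with the following property. Whenever $m=0$ and $\fs^{-1}(0)$ is a finite, possibly empty, set of interior trajectories that have no spheres and are regular in $\hW$, the number $n^A(x,x')$ is their classical count.
\end{lemma}

\begin{proof}
We add a condition to the induction above: if $\fs$ has no zero on $\cT$, then no section on the segment from $\fs$ to $\fs'$ has a zero. Suppose that $\fs$ has no zero on $\p\cT$. Each boundary face then has a factor without zeros, so the interpolation along the collar creates none. The interior zeros in the statement are transverse and have trivial isotropy, and we keep $\fs$ unchanged near them. A sufficiently close approximation in (b) creates no other zero, and it retains the added condition.
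\end{proof}

\subsection{Continuation maps}

The perturbed data over $\Delta^d$, $d\ge1$, are the $(d-1)$-simplices of a semisimplicial set $\bD_N$. Its face maps delete a vertex other than $0$. Restriction to $\{z_N=0\}$ and to $\{z_0=0\}$ defines maps
$$
\iota,\ \sigma:\bD_N\to\bD_{N-1},\qquad \iota\sigma=\sigma\iota .
$$

A vertex $c$ of $\bD_N$ gives complexes $C^a(c)$, generated by the triples $(j,1,\gamma)$ with $\gamma$ in class $a$. It also gives a chain map $\varphi_{01}:C^-_N\to C^0(c)$, where $C^-_N$ is generated by the triples $(j,0,\gamma)$. A line of the product flow with $j\ne j'$ is never isolated. Hence $C^-_N$ is the tensor product of the Morse complex of $Y$ with $H_*(\C P^N)$, and its homology is $H_{*+n}\otimes H_*(\C P^N)$. We put
$$
C^+(c)=\mathrm{Cone}(\varphi_{01}).
$$
By~\eqref{eq:nerve}, an edge of $\bD_N$ gives chain maps of all these complexes. On the cone, the components are the identity of $C^-_N$, $\varphi_{12}$ and $\varphi_{012}$. A triangle of $\bD_N$ makes the maps of its three edges commute up to homotopy.

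\begin{lemma}\label{lem:cone}
Every finite subcomplex $\mathbf K\subset\bD_N$ extends to a cone with a new last vertex. Moreover, let $\pi:\bD'=\bD_{N+1}\to\bD_N$ be $\iota$ or $\sigma$, and let $c'$ be a vertex with $\pi c'\in\mathbf K$. Then the edge from $\pi c'$ to the apex can be taken to be the image of an edge starting at $c'$.
\end{lemma}

\begin{proof}
\emph{Extension.} At the apex choose any family satisfying (D1)--(D3) whose slope exceeds those in $\mathbf K$. Extend $H$, $J$ and $h_\nu$ over the new faces, in order of dimension. This is possible by partitions of unity, since the conditions in (D1) and (D2) are convex.

\emph{Condition (D4).} While $p(s)$ is near a critical circle, \eqref{eq:small} bounds the integral of $|u^*\eta_\nu|$ by half the energy. In particular (D4) holds for constant flow lines. The same bound holds on the holomorphic disc of a plane. The remaining times have bounded measure, and at these times $|u^*\eta_\nu|\le|\p_su|^2+C$. By~\eqref{eq:energy}, all trajectories thus satisfy $E_\nu(u)\ge-C_0$. The constant $C_0$ is also valid for all nearby families.

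Let $\phi$ be a function on $\C P^N$ that is constant near the critical points, with value close to $(C_0+1)(N+1-j)$ at the $j$-th one. On the new simplices add $\kappa(t_d)\phi$ to $H$, and add $k_\nu\kappa(t_d)\phi$ to $h_\nu$. This changes neither~\eqref{eq:floer1} nor the estimate just made. For every nonconstant flow line that ends over the apex, it raises $E_\nu$ by more than $C_0$. So (D4) holds for the new family and for all nearby ones. Generic values of $\phi$ ensure the invertibility in (D3).

\emph{Condition (D5).} We perturb first at the new critical circles, and then over the new faces in order of dimension. By the Sard--Smale theorem, it suffices to show that the universal linearization is onto. If $\xi_\nu\equiv0$, the corresponding row involves only the variation of $\xi_\nu$, and it is onto by (D4). We discard these rows and variables. The other $\xi_\nu$ have isolated zeros, and variations of $h_\nu$ produce arbitrary complex multiples of them.

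If $p(s)$ is nonconstant, then $(s,\theta)\mapsto e^{-2\pi i\theta}p(s)$ is an embedding. Variations of $H$ then produce arbitrary terms in the row~\eqref{eq:floer1} on an open set.

Suppose that $p(s)$ is constant and the trajectory is nontrivial. Then $\p_su\ne0$ on a dense open set. The injective points of $v$ are also open and dense~\cite[Theorem 4.3]{FHS}. Choose such a point whose image avoids $M$ and the periodic orbits. Near it, variations of $J$ produce arbitrary terms in the row~\eqref{eq:floer1}.

In both cases an element of the cokernel vanishes on an open set, and hence everywhere by unique continuation. Trivial cylinders are regular by (D3).

Proposition~\ref{prop:pert} now provides the perturbations. For the last assertion, carry out each step first on the apex and the edge in $\bD'$, then restrict by $\pi$ and continue over the other new faces. Take $C_0$ large enough for both families.
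\end{proof}

We define $SH^{a,S^1,N}_*(W)$ as the colimit of the groups $H_*(C^a(c))$ over the vertices and edges of $\bD_N$. By Lemma~\ref{lem:cone}, every element is represented at a single vertex. If a class vanishes in the colimit, it does so by relations within a finite subcomplex, so it is killed by the edge to the apex of a cone. It follows that such colimits are exact. In the same way, the last assertion of the lemma shows that pullback by $\pi$ does not change the colimit.

The index $j$ does not increase along the flow, so $C^a(\iota c)$ is a subcomplex of $C^a(c)$. We obtain maps $SH^{a,S^1,N-1}_*\to SH^{a,S^1,N}_*$, and we set
$$
SH^a_*(W)=SH^{a,S^1,0}_*(W),\qquad SH^{a,S^1}_*(W)=\varinjlim_N SH^{a,S^1,N}_*(W).
$$

\subsection{The Gysin sequence and the tautological sequences}

\begin{proof}[Proof of Theorem~\ref{thm:gysin}]
Let $c$ be a vertex of $\bD_N$. The generators with $j=0$ span the subcomplex $C^a(\iota^Nc)$. A flow line between circles with $j,j'\ge1$ lies in $\{z_0=0\}$. The charts and perturbations that define the quotient complex are therefore those of $\sigma c$, and so are the orientations, since the unstable manifolds in $\C P^N$ are complex. We obtain an exact sequence
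\begin{equation}\label{eq:short}
0\to C^a_*(\iota^Nc)\to C^a_*(c)\to C^a_{*-2}(\sigma c)\to0 .
\end{equation}
For the same reason, each edge induces a morphism of these sequences. Taking homology and the colimit over $\bD_N$ gives an exact sequence
$$
\dots\to SH^a_k\to SH^{a,S^1,N}_k\stackrel D\to SH^{a,S^1,N-1}_{k-2}\to SH^a_{k-1}\to\dots
$$
Since $\iota\sigma=\sigma\iota$, the sequence~\eqref{eq:short} for $\iota c$ maps into the one for $c$. We may thus pass to the limit over $N$. As $D$ lowers $N$, it is locally nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
The maps in the cone sequence
$$
0\to C^0_*(c)\to C^+_*(c)\to (C^-_N)_{*-1}\to0
$$
respect the subcomplexes and quotients in~\eqref{eq:short}. This gives a $3\times3$ diagram of complexes with exact rows and columns, natural for edges and for $\iota$. For $C^-_N$, the limit of the resulting long exact sequences is the Gysin sequence of the trivial action on $(W,M)$. Taking homology and limits yields the stated diagram. The only square in which a sign can occur contains the connecting map $H^{S^1}_{*-2}\to H_{*-1}$. This map is zero, so that square commutes as well.
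\end{proof}

\section{Invariance and comparison}\label{sec:inv}

The proof of the last assertion of Lemma~\ref{lem:cone} uses only that the apex and one edge can be constructed first in $\bD'$. It therefore applies to each of the comparison maps below. These maps commute with $\iota$ and $\sigma$, so they identify the whole diagrams of Theorems~\ref{thm:gysin} and~\ref{thm:grid}.

\begin{proof}[Proof of Theorem~\ref{thm:inv}(i)]
\emph{Step 1: deformation.} Shrinking $\cJ$ or $\cF$ gives an inclusion $\bD'\subset\bD_N$, which does not change the groups. So for fixed $V$ and $\cF$, the groups are attached to any single positive structure near whose values the $\eta_\nu$ are small. They are locally constant in this structure. In particular they are the same for all $(J_{\eps\xi})$ with $0<\eps\le1$.

\emph{Step 2: stabilization.} Suppose that the structures of a thickening on $V$ pull back into a thickening on $V\oplus V'$. Extend a datum on $V$ by setting $h_\nu=k_\nu H$ on the new summands, and suppose that these satisfy (D3) and (D4). The new equations are linear and onto, and the old ones do not involve the new variables. Hence the new space $\cT'$ is the unit ball bundle of a complex bundle $\cE'\to\cT$. Its section is the sum of $\fs$ and the tautological section.

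By Theorem~\ref{thm:BX}(d), a perturbation stabilizes to FOP transverse sections with the same oriented zeros. We must check that the normal complex structure in (d) comes from a trivialization. Choose connections on the bundles $\cE'$ inductively, of product form on the collars. Along $\cT\subset\cT'$, the system $\cN'$ is the sum of $\cN$ and the moving part of $\cE'$. By homotopy invariance, $\cN'$ is isomorphic to the pullback of this sum.

We may first choose this isomorphism at $\tau=0$, complex linear, and at $\tau=1$, given by the connection. It then extends over $\cT'\times[0,1]$, with its prescribed values along $\cT$ and on the collars. Indeed, the union of these subsets is an equivariant deformation retract of $\cT'\times[0,1]$. Transporting $\Phi\oplus\mathrm{Id}$ by this isomorphism gives the required trivialization.

Let $\bD'$ consist of the perturbed data on $V$ that can be stabilized in this way, together with these choices. The function $\phi$ in Lemma~\ref{lem:cone} can be chosen to give (D3) and (D4) for $V'$ too. So the maps from $\bD'$ to the data on $V$ and on $V\oplus V'$ both induce isomorphisms.

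\emph{Step 3: change of thickening.} Let $(V,J)$ and $(V',J')$ have the same $J_0$ and the same $\cF$. Near the zero section of $V\oplus V'$ consider the path
$$
J_{b\xi}+J'_{b'\xi'}-J_0,\qquad b,b'\in[0,1],\quad\max(b,b')=1 .
$$
If $b=1$, give $TU|_W\oplus V'$ the direct sum connection, and multiply the metric of $V'$ by a large constant. The new off-diagonal term of $Q$ becomes arbitrarily small, and $V'$ has positive curvature. So~\eqref{eq:pos} holds for $w$ tangent to $W$. The case $b'=1$ is symmetric.

By Lemma~\ref{lem:zero} and compactness, the whole path becomes positive after rescaling, and its values are then close to $J_0$. Its endpoints are pulled back from $V$ and from $V'$. By Steps 1 and 2, the groups depend only on $J_0$, $\cF$ and $Y$. They are locally constant in $J_0$ by Step 1, hence independent of it. To compare $\cF$ with $\cF'$, apply Proposition~\ref{prop:exists} to $\cF\cup\cF'$ and use Step 1.

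\emph{Step 4: change of $Y$.} Given $Y$ and $Y'$, choose a Morse--Smale gradient field on $\hW\times\R$ that covers a field on $\R$ with a source at $0$ and sinks at $\pm1$. Let it restrict to $Y$ and $Y'$ over the sinks. The construction is unchanged if the Morse lines run in $\hW\times\R$ and the constraint is imposed on their projections. The Morse complex becomes a double mapping cylinder of continuation maps. It contains the complexes of $Y$ and $Y'$ as quasi-isomorphic subcomplexes. Restriction of data to either sink therefore identifies all the groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}(iii)]
Fix $J_0$ of contact type near $M$ and on the cone. Let $f$ be a sufficiently small multiple of a fixed small Morse function, let $Y$ be a gradient of $f$, and then choose a thickening. Extend $f$ to a function $F$ that is convex in $r$ on the cone, with any admissible large slope. Take $N=0$, $d=1$ and $H=\kappa(t_1)F$. The contractible orbits of $F$ are the critical points of $f$.

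Consider a stable trajectory for $(H,J_0)$ between critical points, with $\om(A)\le0$. It lies in $W$ by the maximum principle. By~\eqref{eq:energy}, its energy is at most $\max f-\min f$. For small $f$ it therefore has no spheres, and $|du|$ is uniformly small by the mean value inequality.

We argue as in the classical case~\cite{SZ}. The field $\zeta=\p_\theta u$ decays at both ends and solves the linearized equation, whose zeroth order terms are small. Integration by parts gives $\|\nabla\zeta\|_{L^2}\le o(1)\|\zeta\|_{L^2}$ as $f$ is scaled to zero. On the other hand, each loop $u(s,\cdot)$ lies in a small chart, in which $\zeta$ has mean zero. Hence $\|\zeta\|_{L^2}\le C\|\nabla\zeta\|_{L^2}$, and $\zeta=0$.

The trajectory is thus a path along which $f$ increases, and $A=0$. If its two ends have the same value of $f$, it is constant, and it is regular by Fourier expansion. By compactness, the emptiness of the other moduli spaces and this single regular solution persist under small changes of the datum.

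Choose the perturbation as in Lemma~\ref{lem:classical}. Then $\varphi_{01}$ is a triangular integer matrix with diagonal entries $\pm1$, plus terms with $\om(A)>0$. It is invertible over $\Lambda_\om$, so $C^+(c)$ is acyclic. Such a vertex can serve as the apex in Lemma~\ref{lem:cone}, since adding $\phi$ does not affect~\eqref{eq:floer1}. Hence $SH^+_*(W)=0$. By Theorem~\ref{thm:gysin}, $D$ is injective and locally nilpotent on $SH^{+,S^1}_*(W)$, so this group vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}(ii)]
Positivity enters the construction only through Lemma~\ref{lem:spheres}. Under~\eqref{eq:asph} there are no nonconstant spheres, so we may drop it. Steps 1 and 2 above then reduce us to $V=0$. In this case $\cE=0$ and (D4) is void. The complexes are the family Floer complexes of~\cite[\S2]{BO2}, which are shown there to compute the groups of~\cite{BO}. Any regular datum of large slope can now be an apex, so our colimit is the usual direct limit. For data invariant under the shift of coordinates, \eqref{eq:short} is the short exact sequence that defines the Gysin sequence in~\cite{BO2}.

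Suppose in addition that $M$ is of positive contact type. Use Hamiltonians close to the functions $F$ above, and homotopies close to increasing ones. The constant orbits span the low action subcomplex of~\cite{BO}. By~\eqref{eq:energy}, the operators $\varphi_{01}$ and $\varphi_{012}$ take values in it. The map $\varphi_{01}$ is triangular with respect to $j$, and its diagonal blocks are invertible by the previous proof. It is therefore an isomorphism onto this subcomplex. So the projection from its cone to the quotient complex is a quasi-isomorphism, and it commutes with continuation maps and with~\eqref{eq:short}. This identifies the positive groups and the tautological sequences.
\end{proof}

\end{document}
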